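# A Short Derivation of the Improved Sphere-Packing Bound for Finite-Length Codes

Claude

*Autonomous unpublished manuscript*

***Abstract*— This paper gives a short proof of the improved sphere-packing (ISP) bound of Wiechman and Sason. The code is operated over a tilted channel, where either error or correct decoding has probability at least one half. Integrating the inequality $e^t\ge 1+t$ over that event yields the bound. No typical set, Chebyshev threshold or expurgation is needed. The proof covers list decoding and continuous alphabets, and it gives a strictly tighter inequality which can hold with equality. An example shows that a condition left implicit in the original statement of the ISP bound cannot be dropped.**

## I. INTRODUCTION

Sphere-packing bounds limit the reliability of every code of a given block length and rate, and so provide a benchmark for practical codes. The 1967 sphere-packing (SP67) bound of Shannon, Gallager and Berlekamp [7] applies to discrete memoryless channels. Valembois and Fossorier [9] tightened its finite-length terms. Wiechman and Sason [10, Theorem III.1] then removed the rate loss caused by passing to a fixed composition subcode, obtaining the improved sphere-packing (ISP) bound. Their journal paper [11], which is restricted to symmetric channels, also avoids expurgation. It contains the simplest earlier proof that we know of.

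These proofs share one device: the log-likelihood ratio is confined to a window around its mean, and Chebyshev's inequality controls the probability of the window. Nakiboğlu [5] estimates such a window by the Berry–Esseen theorem instead. His bound is asymptotically stronger, but it involves third moments and requires a sufficiently large block length.

We show that the window can be omitted. The decoder already divides the sample space into two events, and a linear lower bound on the exponential function suffices on the more likely one.

Several ingredients are borrowed. The tilted distribution and the count of decision regions come from [7]. Operating the code over an auxiliary channel is the approach of Haroutunian [3] (see also [1]), where it is combined with a strong converse. Averaging over the messages from the outset is done in [11] and in the meta-converse [6]. Working on an event defined by the decoder is familiar from the strong converse method of Gu and Effros, as developed in [8]. The estimate (11) below is the classical one behind the fact that a median lies within one standard deviation of the mean (see [4]). Our contribution is to use this estimate in place of the window.

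Section II fixes the notation, states the ISP bound and recalls its earlier proofs. Section III contains the new derivation, which invokes none of the results cited above. Section IV gives examples, and Section V concludes the paper.

## II. THE 1967 SPHERE-PACKING TECHNIQUE AND THE BOUND OF WIECHMAN & SASON

Consider a memoryless channel with transition probabilities or densities $P(j|k)$. For continuous alphabets, sums over letters are to be read as integrals. A code has $M$ equally likely codewords $\mathbf{x}_m=(x_{m,1},\ldots,x_{m,N})$, and its decoder outputs a list of at most $L$ messages. Let $\mathcal{Y}_m$ be the set of output sequences whose list contains $m$. The rate and the average error probability are

$$R\triangleq\frac1N\ln\frac ML,\qquad P_{\rm e}\triangleq\frac1M\sum_{m=1}^M\sum_{\mathbf y\notin\mathcal Y_m}\prod_{n=1}^N P(y_n|x_{m,n}).$$

For $0<s<1$ and an output distribution $f$, define

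$$\mu_k(s,f)\triangleq\ln\sum_j P(j|k)^{1-s}f(j)^s,\qquad Q(j|k)\triangleq P(j|k)^{1-s}f(j)^s e^{-\mu_k(s,f)}. \tag{1}$$

We consider only those $f$ for which these sums are positive. By Hölder's inequality they are at most 1, so $\mu_k(\cdot,f)$ is finite on $(0,1)$. Primes denote derivatives in $s$ with $f$ held fixed.

The function $t\mapsto\mu_k(s+t,f)-\mu_k(s,f)$ is the cumulant generating function of $\ln\frac{f(j)}{P(j|k)}$ under $Q(\cdot|k)$, and it is finite near zero. Hence this log-likelihood ratio has mean $\mu_k'$ and variance $\mu_k''$ under $Q(\cdot|k)$.

Throughout, $\rho\triangleq\frac{s}{1-s}$. Gallager's function is

$$E_0(\rho,\mathbf q)\triangleq-\ln\sum_j\Big(\sum_k q_kP(j|k)^{1-s}\Big)^{1+\rho},\qquad E_0(\rho)\triangleq\sup_{\mathbf q}E_0(\rho,\mathbf q). \tag{2}$$

As in [7] and [10], let $\mathbf q_s$ be an input distribution such that $\alpha_j\triangleq\sum_k q_{k,s}P(j|k)^{1-s}$ satisfies

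$$\sum_jP(j|k)^{1-s}\alpha_j^{\rho}\ \ge\ \sum_j\alpha_j^{1+\rho}\qquad\text{for all }k, \tag{3}$$

and put

$$f_s(j)\triangleq\frac{\alpha_j^{1+\rho}}{\sum_{j'}\alpha_{j'}^{1+\rho}}. \tag{4}$$

Substituting (4) in (1) shows that (3) is the same as

$$\mu_k(s,f_s)\ \ge\ \mu_0\triangleq-(1-s)E_0(\rho,\mathbf q_s)\qquad\text{for all }k. \tag{5}$$

The two sides of (3) have the same average under $\mathbf q_s$, so equality holds in (5) for $\mathbf q_s$-almost every $k$. In [10], $\mathbf q_s$ is assumed to have full support, and $\mu_0$ is introduced as the common value of the $\mu_k$. The derivatives are likewise given common values in [10, Eqs. (29), (30)]:

$$\mu_k'(s,f_s)=\mu_0',\qquad\mu_k''(s,f_s)=\mu_0''\qquad\text{for all }k. \tag{6}$$

**Theorem II.1 (The ISP Bound).** [10, Theorem III.1]: Consider a memoryless channel for which $\mathbf q_s$ has full support for all $s\in(0,1)$, with $\mu_0,\mu_0',\mu_0''$ as in (5) and (6). For $x>\frac{\sqrt2}{2}$, define

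$$O_1\triangleq\frac{\ln 8}{N}-\frac{\ln(2-x^{-2})}{N},\qquad O_2\triangleq s\,x\sqrt{\frac{8\mu_0''}{N}}+O_1. \tag{7}$$

If $s\in(0,1)$ solves

$$R-O_1=-\mu_0-(1-s)\mu_0'+(1-s)\,x\sqrt{\frac{2\mu_0''}{N}}, \tag{8}$$

then every code and list decoder with parameters $(N,M,L)$ satisfy

$$P_{\rm e}\ \ge\ \exp\Big\{-N\big[E_0(\rho)-\rho(R-O_1)+O_2\big]\Big\}. \tag{9}$$

Two points about this statement need comment.

First, [10] prints a supremum over $x$ of the bracket in (9), whereas its derivation selects the $x$ giving the tightest bound. We prove (9) for every $x$ and every solution of (8), which covers both forms.

Second, (6) is not listed as a hypothesis in [10], although it is what gives the symbols $\mu_0'$ and $\mu_0''$ their meaning. It holds for symmetric channels, including all those treated in [10] and [11] (see Section IV-A). It does not follow from full support, and Section IV-C shows that the theorem is false without it. The need for common derivatives is recognized in [11].

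### *A. The Derivations in [10] and [11]*

The proof in [10] starts from a two-hypothesis inequality of [7], as refined in [9]. This inequality is obtained by introducing a window of width proportional to $x$, applying Chebyshev's inequality, intersecting the window with both decision regions, and bounding the likelihood ratios at its edges. It is applied to a codeword with a small decision region, which bounds the maximal error probability. Expurgation then gives the average error probability. In [11], the last two steps are replaced by an average over $M$ pairs of hypotheses, while the window argument is retained.

## III. A SHORT DERIVATION OF THE ISP BOUND

We first derive a bound for an arbitrary memoryless channel. Theorem II.1 then follows by substitution.

*a) Events of Probability at Least One Half:* Let $\mathbb E Z=0$ and $\mathbb EZ^2\le\sigma^2$, where $\sigma\ge0$, and let $S$ be an event with $\Pr(S)\ge\frac12$. Then

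$$\big|\mathbb E[Z\,1_S]\big|=\big|\mathbb E[Z\,(1_S-\tfrac12)]\big|\le\tfrac12\,\mathbb E|Z|, \tag{10}$$

and so

$$\big|\mathbb E[Z\,1_S]\big|\le\frac\sigma2\le\sigma\Pr(S). \tag{11}$$

For every real $\lambda$, the inequality $e^t\ge1+t$ therefore gives

$$\mathbb E\big[1_S\,e^{|\lambda|\sigma+\lambda Z}\big]\ \ge\ \Pr(S)+|\lambda|\sigma\Pr(S)+\lambda\,\mathbb E[Z\,1_S]\ \ge\ \frac12. \tag{12}$$

*b) Operating the Code over the Tilted Channel:* Fix $s$ and $f$, and let $a,b,v$ be numbers such that, for all $k$,

$$s\mu_k'-\mu_k\le a,\qquad-\mu_k-(1-s)\mu_k'\le b,\qquad\mu_k''\le v. \tag{13}$$

Choose $m$ uniformly, send $\mathbf x_m$ over the memoryless channel $Q$ in (1), and apply the given decoder to the output $\mathbf y$. All expectations refer to this experiment. Let $\mathcal E$ be the event $\mathbf y\notin\mathcal Y_m$, and set

$$Z\triangleq\sum_{n=1}^N\Big(\ln\frac{f(y_n)}{P(y_n|x_{m,n})}-\mu'_{x_{m,n}}\Big).$$

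Given $m$, the terms are independent and have mean zero. Hence $\mathbb EZ=0$ and $\mathbb EZ^2\le Nv$.

By (1), $\ln\frac PQ=\mu_k-s\ln\frac fP$ and $\ln\frac fQ=\mu_k+(1-s)\ln\frac fP$ wherever $Q>0$. Together with (13), this gives

$$P_{\rm e}\ \ge\ \mathbb E\Big[1_{\mathcal E}\prod_n\frac{P(y_n|x_{m,n})}{Q(y_n|x_{m,n})}\Big]\ \ge\ e^{-Na}\,\mathbb E\big[1_{\mathcal E}\,e^{-sZ}\big], \tag{14}$$

$$\frac LM\ \ge\ \mathbb E\Big[1_{\mathcal E^{\rm c}}\prod_n\frac{f(y_n)}{Q(y_n|x_{m,n})}\Big]\ \ge\ e^{-Nb}\,\mathbb E\big[1_{\mathcal E^{\rm c}}\,e^{(1-s)Z}\big]. \tag{15}$$

For the first inequality in (15), note that the expectation is at most $\frac1M\sum_m\sum_{\mathbf y\in\mathcal Y_m}\prod_nf(y_n)$, and that no $\mathbf y$ is counted more than $L$ times.

One of $\mathcal E$ and $\mathcal E^{\rm c}$ has probability at least $\frac12$. Applying (12) to it, with $\sigma=\sqrt{Nv}$ and $\lambda=-s$ or $\lambda=1-s$ respectively, proves the following theorem.

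**Theorem III.1 (A Sphere-Packing Bound for Memoryless Channels).** Let a code with $M$ codewords of length $N$ be used over an arbitrary memoryless channel, with lists of size at most $L$. If $s\in(0,1)$, $f$ and $a,b,v$ satisfy (13), then

$$P_{\rm e}\ \ge\ \frac12\exp\big(-Na-s\sqrt{Nv}\big) \tag{16}$$

or

$$\frac LM\ \ge\ \frac12\exp\big(-Nb-(1-s)\sqrt{Nv}\big). \tag{17}$$

*c) Proof of Theorem II.1:* By (5) and (6), condition (13) holds with $f=f_s$ and

$$a=s\mu_0'-\mu_0,\qquad b=-\mu_0-(1-s)\mu_0',\qquad v=\mu_0''.$$

These values satisfy $a+\rho b=-(1+\rho)\mu_0=E_0(\rho,\mathbf q_s)\le E_0(\rho)$. Put $\tau\triangleq x\sqrt{2Nv}$, and note that $\tau\ge\sqrt{Nv}$ and $e^{-NO_1}<\frac12$. Equation (8) states that

$$\frac LM=e^{-NO_1}\exp\big(-Nb-(1-s)\tau\big),$$

so (17) fails. Thus (16) holds, and

$$\begin{aligned}-\ln P_{\rm e}&\le Na+s\tau+NO_1\\&\le NE_0(\rho)-\rho Nb+s\tau+NO_1\\&=N\big[E_0(\rho)-\rho(R-O_1)\big]+2s\tau+NO_1,\end{aligned}$$

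where the last step uses (8) again. Since $2s\tau+NO_1=NO_2$, this is (9). ∎

**Remark III.1.** The parameter $x$ enters only in the comparison with (9). At any solution of (8), the bound (16) exceeds (9) by a factor of at least

$$\frac{4}{2-x^{-2}}\exp\Big(s\big(\sqrt2\,x-1\big)\sqrt{N\mu_0''}\Big)>2.$$

In effect, (16) takes $x=\frac{\sqrt2}{2}$, where Chebyshev's inequality gives nothing, and still has the prefactor $\frac12$. No optimization over $x$ remains.

**Remark III.2.** The only property of $O_1$ used above is $NO_1>\ln2$. In particular, $\ln 8$ may be replaced by $\ln4$ in (7).

**Remark III.3.** The proof uses (5) and (6) at a single value of $s$, and it makes no use of full support. Neither alphabet has to be finite or discrete. When (6) fails, Theorem III.1 still applies with the worst-case values in (13), although its exponent may then exceed the sphere-packing exponent.

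## IV. EXAMPLES

This section examines the scope and tightness of the results. It is not needed for the derivation above.

### *A. Symmetric Channels*

Suppose that a finite group acts transitively on the inputs, and by measure-preserving bijections on the outputs, with $P(gj|gk)=P(j|k)$. This includes the symmetric channels of [11]. In particular, it includes the binary erasure channel and coherently detected M-ary PSK over the AWGN channel.

For uniform $\mathbf q_s$, both $\alpha_j$ and $f_s$ are invariant under the group. The left side of (3) is then independent of $k$, so it equals its average, which is the right side. Similarly, the whole function $t\mapsto\mu_k(t,f_s)$ is independent of $k$, which gives (6).

### *B. A Case of Equality*

Fix $s\in(0,1)$ and let $\delta=1/(1+2^\rho)$. Consider the ternary channel with $P(k|k)=1-\delta$ and $P(j|k)=\delta/2$ for $j\ne k$, for which $f_s$ is uniform. Take $N=1$, $M=3$ and $L=1$, and let the decoder output the received letter.

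Since $(1-\delta)^{1-s}=2(\delta/2)^{1-s}$, the event $\mathcal E$ has probability exactly $\frac12$ over the tilted channel. With equalities in (13), we have $Z=\sqrt v$ on $\mathcal E$ and $Z=-\sqrt v$ on $\mathcal E^{\rm c}$. Then (14)–(17) all hold with equality. Hence, for every $s$, the common prefactor $\frac12$ in Theorem III.1 cannot be increased, and the common coefficient 1 of $\sqrt{Nv}$ cannot be reduced.

### *C. Full Support Alone Is Not Sufficient*

Take a binary erasure channel with inputs $1,2$, erasure symbol $\mathsf e$ and erasure probability $\frac12$. Add an input $3$ which is always received as a new output $3$. The capacity of this channel is $\ln(1+\sqrt2)$. The code $\{1,3\}^N$ with $L=1$ has $R=\ln2$ and $P_{\rm e}=0$.

Let $u\triangleq\big(\frac{1+2^{-\rho}}{2}\big)^{1/\rho}$. The distribution $\mathbf q_s=\frac1{1+u}\big(\frac12,\frac12,u\big)$ has full support for all $s$, and both sides of (3) equal $\big(\frac u{1+u}\big)^\rho$ for every $k$. A distribution satisfying (3) maximizes $E_0(\rho,\cdot)$ [2, Theorem 4], so $E_0(\rho)=\rho\ln(1+1/u)$. Furthermore,

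$$f_s(\mathsf e)=\frac{1}{(1+u)(1+2^{-\rho})},\qquad f_s(1)=f_s(2)=\frac{f_s(\mathsf e)}{2^{1+\rho}},\qquad f_s(3)=\frac u{1+u}.$$

The quantities $b_k\triangleq-\mu_k-(1-s)\mu_k'=\sum_jQ(j|k)\ln\frac{Q(j|k)}{f_s(j)}$ are

$$b_1=b_2=\ln(1+u)+\frac{\ln2}{1+2^\rho},\qquad b_3=\ln\Big(1+\frac1u\Big).$$

At $\rho=3$, we have $b_1=0.678\ldots<\ln2<b_3$. Thus (6) fails.

One might try to keep Theorem II.1 by giving $\mu_0'$ and $\mu_0''$ another meaning. Write $b=-\mu_0-(1-s)\mu_0'$ and $v=\mu_0''$, and suppose that $b<\ln2$ and $v>0$ for some $s$. For $R=\ln2$ and large $N$, the left side of (8) exceeds the right side at $x=1$, and the order is reversed as $x\to\infty$. So (8) has a solution, and (9) contradicts the zero-error code above. This rules out the first two of the following three choices.

1) *Derivatives at the letter 1 or 2.* At $\rho=3$, we have $b<\ln2$. Also $v>0$, because $f_s(1)\ne f_s(\mathsf e)$.

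2) *Total derivatives of $s\mapsto\mu_0$.* Here $b=E_0'(\rho)$ and $v=-(1+\rho)^3E_0''(\rho)$. The function $h(\rho)\triangleq E_0(\rho)-\rho\ln2$ tends to 0 as $\rho\to0$, and
$$h(\rho)=\frac{\ln2}2+\frac{(\ln2)^2}{8\rho}+O(\rho^{-3}),\qquad\rho\to\infty.$$
So $h$ has an interior maximum, and $h'(\rho_1)<0$ at some later point $\rho_1$. Apply the mean value theorem to $h'$ between $\rho_1$ and its last zero before $\rho_1$. This gives a point with $h'<0$ and $h''<0$, that is, with $b<\ln2$ and $v>0$.

3) *Derivatives at the letter 3.* Here $v=0$ and $E_0(\rho)=\rho b$, and $b$ takes every value between $\ln2$ and the capacity. For $x=1$, (9) becomes $P_{\rm e}\ge\frac18$ whenever $R-\frac{\ln8}N$ lies in this interval. This contradicts the coding theorem.

Taking the supremum of the exponent over the solutions of (8) does not help. In the first two cases, $b\ge0$ and $b\to\ln2$ as $\rho\to\infty$. For $R=\ln 2$ and fixed $N$, the solutions therefore have bounded $\rho$. The exponent at a solution is at most $E_0(\rho)+(1+\rho)R$, so its supremum is finite. In the third case, the exponent equals $O_1\le R-\ln2$. For $R$ slightly above $\ln2$, this is smaller than the achievable random coding exponent [2], which is continuous and positive below capacity.

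## V. SUMMARY

The ISP bound follows from operating the code over a tilted channel and integrating $e^t\ge1+t$ over the more likely outcome of the decoder. The argument treats the average error probability directly, for every block length and list size, and for discrete or continuous alphabets. It gives Theorem III.1, which is strictly tighter than the ISP bound and has one parameter fewer. The condition (6), on which the notation of the ISP bound depends, holds for symmetric channels and cannot be replaced by full support alone.
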